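\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[Unconditional couplings]{Unconditional couplings of solutions of BGG-equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35N10, 53C18, 53B15}
\keywords{overdetermined systems, parabolic geometry, conformal spin geometry, Cartan product, conformal Killing tensors, plane waves}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\cc}{\mathbb C}
\newcommand{\na}{\nabla}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
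\newcommand{\al}{\alpha}
\newcommand{\ph}{\varphi}
\newcommand{\Th}{\Theta}
\newcommand{\Om}{\Omega}
\newcommand{\ds}{\partial^*}
\newcommand{\bu}{\bullet}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}

\begin{abstract}
Solutions of first BGG-equations can be coupled by equivariant bilinear maps, but on a curved geometry the result need not be a solution. We give the necessary and sufficient condition for every parabolic geometry and for operators of every order. We then determine all couplings for which this condition holds automatically, when the solutions may take values in auxiliary bundles with connection. The answer is read off from the Dynkin diagram. In particular the solutions, normal or not, form an algebra under the Cartan product. For conformal spin structures of indefinite signature and dimension at least four we also solve the problem without auxiliary bundles, in an explicit range of highest weights. The only additional couplings there are the Lie derivative and the Schouten bracket.
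\end{abstract}

\maketitle

\section{Introduction}
Consider a parabolic geometry $(\G\to M,\omega)$ of type $(G,P)$, such as a projective, conformal or CR-structure, \cite{CS}. Each irreducible representation $V$ of $G$ gives a tractor bundle $\mc V$ and an overdetermined natural operator
\[
\Th_0^V:\Gamma(\HH_0^V)\to\Gamma(\HH_1^V),
\]
the first operator in the BGG-sequence of \cite{CSS,CD}. Parallel sections of $\mc V$ project to solutions of $\Th_0^V\si=0$, called normal solutions. An equivariant bilinear map $C:V\times V'\to W$ induces a differential coupling $\mb c(\si,\si')$, which sends normal solutions to normal solutions. Our question is what it does to the other solutions.

These couplings are the cup products of Calderbank and Diemer \cite{CD}, who proved a Leibniz rule up to curvature terms on every parabolic geometry. The curvature terms are expressed by Neumann series, and the problem is to decide when they vanish. Gover and \v Silhan \cite{GS} found explicit conditions for conformal Killing forms. Hammerl \cite[Proposition 2.3]{H} gave a necessary and sufficient condition when the geometry is $|1|$-graded and $\Th_0^W$ has order one, and evaluated it for almost Einstein scales, conformal Killing forms and twistor spinors. Couplings of normal solutions are used in \cite{Ertem,GZ,GGL}, while \cite{KRT} shows by examples that the Schouten--Nijenhuis bracket does not preserve Killing forms. Invariant bilinear pairings as such are studied in \cite{Kroeske}. We know of no earlier classification of the couplings that preserve solutions.

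\subsection{Outline}
In section \ref{secbgg} we write the first BGG-operator as a system of powers of vector fields on $\G$. This removes both hypotheses from the criterion of \cite{H} (Proposition \ref{obstruction}). It also leads to our first main result, Theorem \ref{main}: a coupling preserves solutions with arbitrary coefficient bundles if and only if the three highest weights satisfy a simple support condition. This holds for every type, all representations and each single geometry.

Section \ref{secconf} treats conformal spin structures, where the condition says that an integer, the depth of the coupling, is zero. Without coefficient bundles more couplings can preserve solutions, and to exclude one we must find a curved metric with many non-normal solutions. We use plane waves for this. The second main result, Theorem \ref{conf}, says that in indefinite signature and under a bound on the depth only the Lie derivative and the Schouten bracket have to be added. Some bound is necessary. Remark \ref{range} records the cases that remain open.

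\section{BGG-equations and coupling}\label{secbgg}
Let $G$ be a connected semisimple Lie group. We write $\g\supset\p=\g_0\oplus\p_+$ for the \emph{complexified} Lie algebras and take representations to be finite dimensional, complex and irreducible. Real or reducible representations are covered by complexifying and decomposing. Unless stated otherwise, $\omega$ need not be regular or normal.

\subsection{Tractor bundles and twisted BGG-operators}
For $X\in\g$ let $\hat X=\omega^{-1}(X)$, a complex vector field on $\G$. We view sections $s$ of $\mc V=\G\times_PV$ and forms $\ph\in\Om^1(M,\mc V)$ as equivariant functions on $\G$ with values in $V$ and $(\g/\p)^*\otimes V=\p_+\otimes V$. The tractor connection is $\na s(X)=\hat Xs+Xs$. For $a\in V^*$, $X\in\g$ and $Z\in\p$ we therefore have
\begin{align}
\hat X\ip{a,s}&=\ip{Xa,s}+\ip{a,\na s(X)},\label{der0}\\
\hat Z\ip{a,\ph(X)}&=\ip{Za,\ph(X)}+\ip{a,\ph([Z,X])}.\label{der1}
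\end{align}
In low degrees the Kostant codifferential is given by $\ds(Z\otimes x)=-Zx$ and
\begin{equation}\label{codiff}
\ds(Z\wedge Z'\otimes x)=Z\otimes Z'x-Z'\otimes Zx-[Z,Z']\otimes x.
\end{equation}
Let $\HH_k$ be its homology bundles and $\Pi_k:\ker\ds\to\HH_k$ the projections. Each $\si\in\Gamma(\HH_0)$ has a unique lift $s=L_0\si$ with $\ds\na s=0$, and $\Th_0\si=\Pi_1\na s$. On a regular geometry, $L_0$ identifies $\ker\Th_0$ with the parallel sections of a prolongation connection $\na+\Psi$, \cite{HSSS}. If $M$ is also connected, a solution is thus determined by its restriction to any non-empty open set.

Let $E\to M$ be a complex vector bundle with a connection. We couple $\na$ to it, and let $\hat X$ act on $E$-valued functions on $\G$ by the pulled back connection. The construction of $L_0$ only uses that, on $\im\ds\subset\mc V$, the operator $\ds\na$ is an invertible algebraic map up to terms that raise the filtration. This remains true after coupling. So $L_0$ and $\Th_0$ are defined on $\HH_0\otimes E$, and \eqref{der0}, \eqref{der1} still hold. We call the elements of the kernel \emph{$E$-valued solutions}.

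\subsection{The first BGG-operator along simple roots}
Choose a Cartan subalgebra in $\g_0$ and positive roots whose root spaces span a subalgebra $\mf n\subset\p$. Let $\al_i$ be the simple roots and $(e_i,h_i,f_i)$ their $\mf{sl}_2$-triples. The crossed nodes of the Dynkin diagram form the set $\Sigma=\{i:e_i\in\p_+\}$.

We label $V$ by the highest weight $\la$ of $V^*$ and fix a highest weight vector $v_\la\in V^*$. The dual of $H_0(\p_+,V)$ is the irreducible $\g_0$-module generated by $v_\la$. By Kostant's theorem \cite{Kostant}, the dual of $H_1(\p_+,V)$ is a sum of irreducible $\g_0$-modules indexed by $i\in\Sigma$, generated by the classes of $f_i\otimes f_i^{\la(h_i)}v_\la$. For sections $\si=\Pi_0s$ of $\HH_0\otimes E$ and $\tau=\Pi_1\ph$ of $\HH_1\otimes E$ we thus have well defined $E$-valued functions on $\G$,
\[
\si^\flat=\ip{v_\la,s},\qquad \tau^{(i)}=\ip{f_i^{\la(h_i)}v_\la,\ph(f_i)}\quad(i\in\Sigma).
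\]
The functionals that annihilate an equivariant function everywhere form a submodule. Hence $\si^\flat$ determines $\si$, and the $\tau^{(i)}$ determine $\tau$.

It is a familiar idea that standard operators are governed by $\mf{sl}_2$, cf.\ \cite{CSS3,CDS}. We need the following exact version for $\Th_0$.

\begin{lem}\label{ode}
Let $i\in\Sigma$ and $m=\la(h_i)$, and let $\si$ be a section of $\HH_0\otimes E$.
\begin{enumerate}
\item $\ip{f_i^jv_\la,\na L_0\si(f_i)}=0$ for $j\ne m$.
\item For every lift $s$ of $\si$,
\[
(\Th_0\si)^{(i)}=\hat f_i^{\,m+1}\si^\flat=\sum_{j=0}^m\hat f_i^{\,m-j}\ip{f_i^jv_\la,\na s(f_i)}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
For $j>m$ we have $f_i^jv_\la=0$. Let $j<m$. A root vector for a positive root $\al\neq\al_i$ kills $f_i^{j+1}v_\la$, since $\la-(j+1)\al_i+\al$ is not a weight of $V^*$. Also $e_if_i^{j+1}v_\la=(j+1)(m-j)f_i^jv_\la$. Therefore $\ip{f_i^{j+1}v_\la,\ds\ph}$ is a non-zero multiple of $\ip{f_i^jv_\la,\ph(f_i)}$. Taking $\ph=\na L_0\si$ proves (1).

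By \eqref{der0},
\[
\ip{f_i^jv_\la,\na s(f_i)}=\hat f_i\ip{f_i^jv_\la,s}-\ip{f_i^{j+1}v_\la,s},
\]
so the sum in (2) telescopes to $\hat f_i^{\,m+1}\si^\flat$ for every lift. For $s=L_0\si$ only the term $j=m$ survives, and it equals $(\Th_0\si)^{(i)}$.
\end{proof}

\subsection{Coupling maps}
Let $V,V',W$ have labels $\la,\la',\nu$, and let $C:V\times V'\to W$ be bilinear, equivariant and non-zero. For sections $\si$ of $\HH_0^V\otimes E$ and $\si'$ of $\HH_0^{V'}\otimes E'$ put $s=L_0\si$, $s'=L_0\si'$ and
\[
\mb c(\si,\si')=\Pi_0\,C(s,s')\in\Gamma(\HH_0^W\otimes E\otimes E').
\]
Applying Lemma \ref{ode} to the lift $C(s,s')$ gives the coupling condition.

\begin{prop}\label{obstruction}
For every $i\in\Sigma$,
\begin{multline}\label{obs}
\bigl(\Th_0^W\mb c(\si,\si')\bigr)^{(i)}\\
=\sum_{j=0}^{\nu(h_i)}\hat f_i^{\,\nu(h_i)-j}\bigl\langle f_i^jv_\nu,\;C(\na s(f_i),s')+C(s,\na s'(f_i))\bigr\rangle .
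\end{multline}
Thus $\mb c(\si,\si')$ is a solution if and only if all these sums vanish.
\end{prop}

\begin{rem}
For untwisted solutions on a regular geometry one may substitute $\na s=-\Psi^Vs$ and $\na s'=-\Psi^{V'}s'$. If the geometry is $|1|$-graded and $\Th_0^W$ has order one, then $\nu(h_i)=0$, the sum has one term, and we recover \cite[Proposition 2.3]{H}. In general \eqref{obs} is a form of the curvature term of \cite{CD} that needs no Neumann series for $W$.
\end{rem}

\subsection{Couplings without conditions}
The vector $C^*v_\nu\in V^*\otimes V'^*$ is a highest weight vector of weight $\nu$. So
\[
\la+\la'-\nu=\sum_j\beta_j\al_j
\]
with integers $\beta_j\ge0$. For $i\in\Sigma$ put
\[
J_i=\{i\}\cup\{j\notin\Sigma:\ j\text{ is not adjacent to }i\}.
\]

\begin{thm}\label{main}
On any given parabolic geometry of type $(G,P)$ the following are equivalent.
\begin{enumerate}
\item For all bundles with connection $E,E'$, the map $\mb c$ sends an $E$-valued and an $E'$-valued solution to an $E\otimes E'$-valued solution.
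\item $\beta_j=0$ whenever $j\notin J_i$ for some $i\in\Sigma$.
\end{enumerate}
In particular, if \textup{(2)} holds then $\mb c(\ker\Th_0^V,\ker\Th_0^{V'})\subset\ker\Th_0^W$ on every geometry of type $(G,P)$.
\end{thm}

\begin{proof}
Fix $i\in\Sigma$. Let $\mf n_i$ be the ideal of $\mf n$ generated by the $e_j$ with $j\notin J_i$. It is the nilradical of the standard parabolic subalgebra whose Levi factor has simple roots $J_i$. The subspace $U_\la\subset V^*$ killed by $\mf n_i$ is the module generated from $v_\la$ by this Levi factor. Equivalently, it is the sum of the weight spaces with weights in $\la-\sum_{j\in J_i}\mathbb Z_{\geq 0}\al_j$. Consequently
\begin{equation}\label{levi}
\beta_j=0\text{ for all }j\notin J_i\quad\Longleftrightarrow\quad C^*v_\nu\in U_\la\otimes U_{\la'}.
\end{equation}

\emph{(2) implies (1).} Let $\mf k$ be generated by the $e_j,f_j$ with $j\in J_i\setminus\{i\}$. It lies in $\g_0$ and commutes with $f_i$, and $U_\la$ is generated as a $\mf k$-module by the vectors $f_i^lv_\la$. Let $\si$ be a solution. By Lemma \ref{ode}(1) and $(\Th_0\si)^{(i)}=0$, all the $f_i^lv_\la$ annihilate the function $\na s(f_i)$. By \eqref{der1} the annihilator of this function is $\mf k$-stable, so it contains $U_\la$. In the same way $U_{\la'}$ annihilates $\na s'(f_i)$. By \eqref{levi} all vectors $C^*f_i^lv_\nu$ lie in $U_\la\otimes U_{\la'}$. Hence every term of \eqref{obs} vanishes.

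\emph{(1) implies (2).} We first construct twisted solutions. Take any $\Phi\in\Om^1(M,\End\mc V)$ which, as a map $\mc V\to T^*M\otimes\mc V$, has values in $\im\ds$. Give $E=\mc V^*$ the connection dual to $\na-\Phi$. The identity $s\in\Gamma(\mc V\otimes E)$ then has covariant derivative $\Phi$. So $s=L_0\Pi_0s$, and $\Pi_0s$ is a solution. Give $E'=\mc V'^*$ its tractor connection and let $s'$ be the identity, which is parallel. With $m=\nu(h_i)$, condition (1) and \eqref{obs} yield
\begin{equation}\label{test}
\sum_{l=0}^m\hat f_i^{\,m-l}B_l(\Phi)=0,\qquad B_l(\Phi)=\ip{f_i^lv_\nu,C(\Phi(f_i),s')}.
\end{equation}

We claim that all $B_l$ vanish. Otherwise take the least $l$ such that $B_l(\Phi)$ is non-zero for some $\Phi$ at some point of $\G$. Since $f_i\notin\p$, there is a complex function $\rho$ on $M$ with $\rho=0$ and $\hat f_i\rho=1$ at that point. If we replace $\Phi$ by $\rho^{m-l}\Phi$, the sum in \eqref{test} takes the value $(m-l)!\,B_l(\Phi)\neq0$ there. This proves the claim. As the value of $\Phi$ at a point is arbitrary,
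\[
\ip{f_i^lv_\nu,C(\ph(f_i),x')}=0\qquad\text{for all } l\ge0,\ \ph\in\im\ds\subset\p_+\otimes V,\ x'\in V'.
\]

Let $Z\in\p_+$ be a root vector for a root other than $\al_i$, and take $\ph=\ds(e_i\wedge Z\otimes x)$. By \eqref{codiff}, $\ph(f_i)$ is a non-zero multiple of $Zx$. Thus $Z$ belongs to
\[
\mf a=\{X\in\g:\ (X\otimes1)\,C^*f_i^lv_\nu=0\text{ for all }l\ge0\}.
\]
The span of the $C^*f_i^lv_\nu$ is $f_i$-stable, so $[f_i,\mf a]\subset\mf a$. Now let $j\notin J_i$. If $j\in\Sigma$, we have just seen that $e_j\in\mf a$. Otherwise $j$ is adjacent to $i$. Then $\mf a$ contains $[e_i,e_j]$ and hence $[f_i,[e_i,e_j]]=-\al_j(h_i)e_j$, so again $e_j\in\mf a$.

Since $\mf n$ kills $C^*v_\nu$, the $X\in\mf n$ with $(X\otimes1)C^*v_\nu=0$ form an ideal of $\mf n$, and they also satisfy $(1\otimes X)C^*v_\nu=0$. This ideal contains the generators of $\mf n_i$. Therefore $C^*v_\nu\in U_\la\otimes U_{\la'}$, and \eqref{levi} gives (2).
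\end{proof}

For projective structures condition (2) reads $\beta_2=0$. If $\p$ is a Borel subalgebra and the rank is at least two, it leaves only the Cartan product, given by $\nu=\la+\la'$ and $C^*v_\nu=v_\la\otimes v_{\la'}$. We write this coupling as $\si\si'$. It satisfies (2) for every type.

\begin{cor}\label{algebra}
On every parabolic geometry the Cartan product makes $\bigoplus_V\ker\Th_0^V$ a commutative associative algebra, graded by dominant weights. If the geometry is regular and $M$ is connected, it is an integral domain.
\end{cor}
\begin{proof}
The first claim follows from Theorem \ref{main} and $(\si\si')^\flat=\si^\flat\si'^\flat$. For the second it suffices to consider homogeneous elements. Non-zero solutions $\si,\si'$ are non-zero on dense open sets, and so at a common point. On a component of the fibre of $\G$ over this point, $\si^\flat$ and $\si'^\flat$ are real analytic, and they are non-zero by irreducibility of $H_0$. Hence so is their product.
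\end{proof}

\section{Coupling in conformal spin geometry}\label{secconf}
Consider conformal spin structures of signature $(p,q)$ and dimension $n=p+q\ge4$, with their normal Cartan connections. Here $G$ is the identity component of $\Spin(p+1,q+1)$. We use the usual orthogonal coordinates $\la=(\la_1,\la_2,\dots)$, so that $\al_1=\varepsilon_1-\varepsilon_2$ and $\Sigma=\{1\}$. The operator $\Th_0^V$ has order $\la_1-\la_2+1$. Almost Einstein scales belong to $(1,0,\dots)$, twistor spinors to $(\frac12,\dots,\pm\frac12)$, and conformal Killing fields to $\theta=(1,1,0,\dots)$. Conformal Killing tensors of rank $k$ belong to $k\theta$.

\subsection{Couplings of depth zero}
Define the \emph{depth} of $C$ by
\[
d=(\la_1+\la_2)+(\la_1'+\la_2')-(\nu_1+\nu_2).
\]
This is the sum of the $\beta_j$ over the nodes adjacent to $1$. So condition (2) of Theorem \ref{main} says that $d=0$. The Levi factor belonging to $J_1$ is $\mf{gl}_2\oplus\mf{so}_{n-2}$, and by \eqref{levi} the couplings of depth zero correspond to its highest weight vectors in $U_\la\otimes U_{\la'}$. The Clebsch--Gordan formula gives the following list.

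\begin{prop}
The couplings that preserve all twisted solutions are exactly those with
\[
\nu=(\la_1+\la_1'-r,\ \la_2+\la_2'+r,\ \mu),\qquad 0\le r\le\min(\la_1-\la_2,\la_1'-\la_2'),
\]
where $r$ is an integer and $\mu$ occurs in the tensor product of the $\mf{so}_{n-2}$-modules $(\la_3,\dots)$ and $(\la_3',\dots)$.
\end{prop}

\begin{rem}
If $\si$ and $\si'$ solve first order equations, these couplings are the projections of $\si\otimes\si'$ to the $\mf{so}_n$-components whose highest weight begins with $\la_2+\la_2'$. Thus every component of the tensor product of two conformal Killing forms, other than the forms, solves a BGG-equation. The same holds for a conformal Killing form and a twistor spinor, leaving out the spinor components. A classical instance is the conformal Killing tensor built from two conformal Killing forms; see \cite{GST} for related first integrals along null geodesics.
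\end{rem}

\subsection{Untwisted solutions}
Call $C$ \emph{unconditional} if $\mb c$ maps $\ker\Th_0^V\times\ker\Th_0^{V'}$ to $\ker\Th_0^W$ on every conformal spin structure of signature $(p,q)$. Two classical operations give unconditional couplings of depth two. One is the Lie derivative of a solution along a conformal Killing field, \cite{Kosmann}. The other is the Schouten bracket of conformal Killing tensors, that is, their Poisson bracket as first integrals of the null geodesic flow.

To see that these are couplings, note that in a metric both are universal contractions of $\si\otimes D\si'$ and $D\si\otimes\si'$, where $D$ is the Levi-Civita connection. For a solution, $\na s$ lies in $\im\ds$. As $\p_+$ is abelian, \eqref{codiff} gives $\Pi_0\na s=0$, which expresses $D\si$ as a universal linear function of the components of $s$. So on solutions each operation is a fixed bilinear function of $(s,s')$. On flat space, where $s$ and $s'$ take all values, this function is $\Pi_0\circ C$ for the equivariant map $C$ induced on the solution spaces.

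Put $k=\la_2-|\la_3|$ and $k'=\la_2'-|\la_3'|$. Thus $k$ is the largest integer for which $\la-k\theta$ is dominant.

\begin{thm}\label{conf}
Let $p,q\ge1$ and $n\ge4$. Assume that
\begin{equation}\label{hyp}
d<k+k'\qquad\text{or}\qquad d\le\max(k,k').
\end{equation}
Then $C$ is unconditional if and only if, up to a scalar and the order of the arguments, one of the following holds.
\begin{enumerate}
\item $d=0$.
\item $\la=\theta$, $\nu=\la'$, and $C$ is the Lie derivative.
\item $\la=k\theta$, $\la'=k'\theta$, $\nu=(k+k'-1)\theta$, and $C$ is the Schouten bracket.
\end{enumerate}
Every other coupling satisfying \eqref{hyp} fails on a Ricci-flat plane wave.
\end{thm}

We have already seen that these three kinds are unconditional. The rest of the section proves the converse.

\subsection{Solutions on flat space}
Write the flat metric as $g_0=2\,du\,dv+\ip{dx,dx}$ with $x\in\mathbb R^{p-1,q-1}$. We identify $\g$ with its complex conformal Killing fields, and each $V$ with its space of solutions, on which $\g$ acts by the Lie derivative $\bu$. Then $\mb c=C$. The sum $\mc A$ of all $V$ is an integral domain by Corollary \ref{algebra}. It contains $\g$ as a summand, and $\g$ acts on it by derivations. Consider
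\begin{equation}\label{fields}
Z=\partial_v,\qquad K_y=y(u)\cdot\partial_x-\ip{\dot y(u),x}\partial_v,\qquad H=x\cdot\partial_x+2v\partial_v,
\end{equation}
where $y$ is an affine function of $u$. We have $[K_y,K_{\tilde y}]=\Om(K_y,K_{\tilde y})Z$ for the symplectic form $\Om(K_y,K_{\tilde y})=\ip{\dot y,\tilde y}-\ip{y,\dot{\tilde y}}$.

The standard representation is spanned by the densities $1$, $u$, $x_a$, $v$ and $\ip{x,x}+2uv$, on which $H$ has eigenvalues $-1,-1,0,1,1$. So the eigenspaces of $\ad H$ form the contact grading $\g=\g^{-2}\oplus\dots\oplus\g^2$, with
\[
\g^{-2}=\cc Z,\qquad\g^{-1}=\{K_y\},\qquad\g^0=[\g^{-1},\g^1]=\cc H\oplus\mf l.
\]
Here $\mf l=\mf{sl}_2\oplus\mf{so}_{n-2}$ is the centralizer of $Z$ in $\g^0$. Let $\delta(X)$ be the coefficient of $H$ in $X\in\g^0$, so that $[Z,X]=2\delta(X)Z$. The pairing
\[
\kappa(Y,K)=\delta([Y,K]),\qquad Y\in\g^1,\ K\in\g^{-1},
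\]
is a non-zero multiple of the Killing form, and so it is non-degenerate.

Let $V^j\subset V$ be the eigenspace of $H$ for the eigenvalue $j-\la_1-\la_2$. Then $V^j=0$ for $j<0$, the $\mf l$-module $V^0$ is irreducible, and $V^{j+1}=\g^1\bu V^j$ for $j\ge0$. In $\mc A[Z^{-1}]$ define $z_K=K/Z$ for $K\in\g^{-1}$, and $t=H/Z$. Then
\begin{equation}\label{heis}
K\bu z_{K'}=\Om(K,K'),\quad K\bu t=z_K,\quad Z\bu z_K=0,\quad Z\bu t=2.
\end{equation}
Let $\PP=\bigoplus\PP^j$ be the polynomial algebra $S(\g^{-1})[t]$, whose generators $z_K$ and $t$ have degrees $1$ and $2$. The degree in the $z_K$ alone is called the $z$-degree.

\begin{lem}\label{model}
Multiplication $\PP\otimes V^0\to\mc A[Z^{-1}]$ is injective, and $V^j=\PP^jV^0$ for $j\le k$. For such $j$, the space $V^j$ is spanned by Cartan products of $k$ of the fields \eqref{fields} with an element of $\bar V^0$, where $\bar V$ has label $\la-k\theta$.
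\end{lem}
\begin{proof}
By \eqref{heis}, $\g^{-2}\oplus\g^{-1}$ acts on $\PP\otimes V^0$ by degree lowering operators with joint kernel $V^0$. The kernel of multiplication is stable under this action and meets $V^0$ trivially, so it is zero.

The subspace $Z^k\bar V^0\subset V^0$ is a non-zero $\mf l$-submodule, hence equals $V^0$. A monomial in $\PP^j$ has at most $j$ factors. So for $j\le k$ the space $\PP^jV^0$ is spanned by products as stated and lies in $V^j$. The Poincar\'e--Birkhoff--Witt theorem for $\g^1\oplus\g^2$ gives $\dim V^j\le\dim\PP^j\dim V^0$, and equality follows.
\end{proof}

Applying the lemma with $\la=3\theta$, where $V^0=\cc Z^3$, shows that each $Y\in\g^1$ acts on $\PP$ as a derivation of degree one. For a polynomial $\pi$ in the $z$-variables, let $\pi(K)$ be its value under $z_{K'}\mapsto\Om(K,K')$. We have
\begin{equation}\label{Yz}
Y\bu z_{K'}=\kappa(Y,K')\,t+Q_{Y,K'},\qquad 2Q_{Y,K'}(K)=\Om\bigl((\ad K)^2Y,K'\bigr),
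\end{equation}
with $Q_{Y,K'}$ quadratic in the $z$-variables. Indeed, by \eqref{heis} the first coefficient is found by applying $Z$, and the second by applying $K$ twice. Moreover $Y\bu t\in\PP^3$, and $Y\bu V^0\subset\PP^1V^0$ if $k\ge1$. In that case $Y$ therefore acts on $\PP V^0$ as the derivation $z_K\mapsto\kappa(Y,K)t$, plus terms that raise the $z$-degree.

\begin{lem}\label{generic}
There are $K,K_1\in\g^{-1}$ and $Y\in\g^1$ with $\Om(K,K_1)=0$ and $Q_{Y,K_1}(K)\ne0$.
\end{lem}
\begin{proof}
Take $K=K_y$ with $y=y_1+uy_2$, where $y_1,y_2$ are orthogonal and non-null. On the standard representation $K$ has the two Jordan chains
\[
v\mapsto-\ip{y_2,x}\mapsto-\ip{y_2,y_2}u,\qquad \ip{x,x}+2uv\mapsto2\ip{y_1,x}\mapsto2\ip{y_1,y_1}.
\]
As $\g$ is the exterior square of this representation, $(\ad K)^4\ne0$. By the grading, $(\ad K)^3Y\neq0$ for some $Y\in\g^1$. Then $(\ad K)^2Y\notin\cc K$, and \eqref{Yz} provides $K_1$.
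\end{proof}

The map $C$ sends $V^j\times V'^{\,l}$ to $W^{j+l-d}$. Denote its components with values in $W^0$ by
\[
C_j:V^j\times V'^{\,d-j}\to W^0,\qquad 0\le j\le d.
\]
Since $W^{-1}=0$, equivariance gives
\begin{equation}\label{rec}
C_{j+1}(Y\bu\si,\si')+C_j(\si,Y\bu\si')=0
\end{equation}
for $Y\in\g^1$, $\si\in V^j$ and $\si'\in V'^{\,d-j-1}$. If one $C_j$ vanishes, then all do by \eqref{rec}, and $C$ is not surjective. Thus \emph{every $C_j$ is non-zero when $C\neq0$}.

\subsection{Plane waves}
The group $\Sp(\g^{-1},\Om)$ acts on $\PP\otimes V^0$ by $z_K\mapsto z_{SK}$, fixing $t$ and $V^0$. By Lemma \ref{model} it therefore acts on $V^j$ for $j\le k$, and likewise on $V'^{\,j}$ for $j\le k'$. We let it act trivially on $W^0$.

\begin{prop}\label{scatter}
If $\mb c$ preserves solutions on all Ricci-flat plane waves, then $C_j$ is $\Sp(\g^{-1},\Om)$-invariant whenever $j\le k$ and $d-j\le k'$.
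\end{prop}
\begin{proof}
Let $A(u)$ be a smooth family of self-adjoint trace-free matrices with support in $0<u<1$. The sandwich wave
\[
g_A=g_0+\ip{A(u)x,x}\,du^2
\]
is Ricci-flat, cf.\ \cite{BPR}. It equals $g_0$ in the past $u<0$ and in the future $u>1$. We continue solutions from the past to the future.

First, for any representation $V$, each $f\in V^0$ extends to a solution for $g_A$ that equals $f$ in both regions. To see this, trivialize all bundles by the frame $\partial_u-\frac12\ip{Ax,x}\partial_v$, $\partial_v$, $\partial_{x_a}$. Its soldering form differs from the flat one by a multiple of the translation $Z$. Its Levi-Civita form has values in the null rotations $K_{uy_0}$ with $y_0$ constant, and the Schouten tensor vanishes. So the tractor connections of $g_A$ and $g_0$ differ by a form with values in $\g^{-2}\oplus\g^{-1}$, which kills $V^0$. Translations lie in $\g^{-2}\oplus\g^{-1}\oplus\g^0$, so the flat parallel tractor of $f$ has values in $V^0$. It is therefore also parallel for $g_A$.

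Next, $Z$ and $H$ are conformal Killing fields of $g_A$. For any function $y(u)$,
\[
\mc L_{K_y}g_A=2\ip{Ay-\ddot y,x}\,du^2 .
\]
The solutions of $\ddot y=Ay$ thus give Killing fields, which span with $Z$ the well known Heisenberg algebra of the wave, \cite{BO}. They are affine in both flat regions, and passing from past to future defines $S_A\in\Sp(\g^{-1},\Om)$.

By Lemma \ref{model} and Corollary \ref{algebra}, any $\si\in V^j$ and $\si'\in V'^{\,d-j}$ now extend from the past to solutions for $g_A$, which equal $S_A\si$ and $S_A\si'$ in the future. Their coupling is a solution and equals $C_j(\si,\si')\in W^0$ in the past. By the first step and unique continuation it equals the same element in the future. Hence
\[
C_j(S_A\si,S_A\si')=C_j(\si,\si').
\]

The complex Lie algebra $\mf s$ of the stabilizer of $C_j$ therefore contains $\dot S=\frac{d}{d\epsilon}S_{\epsilon A}|_{\epsilon=0}$. Differentiating the Wronskian shows that, for affine $y,\tilde y$,
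\[
\Om(\dot SK_y,K_{\tilde y})=\int\ip{A(u)y(u),\tilde y(u)}\,du.
\]
Write $\g^{-1}=\cc^2\otimes\cc^{n-2}$. The symplectic algebra is spanned by $1\otimes\mf{so}_{n-2}$ and the $a\otimes B$ with $a\in\mf{sl}_2$ and $B$ self-adjoint. The moments $\int u^lA\,du$ for $l=0,1,2$ can be prescribed freely, so $\mf s$ contains all $a\otimes B$ with $B$ trace-free. The commutators
\[
[a\otimes B,a'\otimes B]=[a,a']\otimes B^2,\qquad[a\otimes B,a\otimes B']=a^2\otimes[B,B']
\]
supply $\mf{sl}_2\otimes1$ and $1\otimes\mf{so}_{n-2}$. So $\mf s$ is the whole symplectic algebra.
\end{proof}

\subsection{Invariant couplings}
The symmetric powers of $\g^{-1}$ are irreducible, self-dual and pairwise inequivalent under the symplectic group. An invariant $C_j$ therefore pairs only terms of equal $z$-degree. Its block of $z$-degree $i$ has the form
\begin{equation}\label{block}
C_j(\pi t^{e}f,\;z_K^it^{e'}f')=\pi(K)\,b_{j,i}(f,f').
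\end{equation}
Here $\pi$ is homogeneous of degree $i$ in the $z$-variables, $i+2e=j$, $i+2e'=d-j$, and $b_{j,i}:V^0\times V'^{\,0}\to W^0$ is bilinear.

\begin{lem}\label{two}
Let $1\le j\le d-2$, $j+1\le k$ and $d-j\le k'$. Then $C_j$ and $C_{j+1}$ are not both invariant.
\end{lem}
\begin{proof}
Suppose that they are. Take $K,K_1,Y$ from Lemma \ref{generic}, and $K_2$ with $\Om(K,K_2)=1$. For a block of $C_{j+1}$ with $i\ge2$, apply \eqref{rec} to
\[
\si=z_{K_1}z_{K_2}^{i-2}t^{e}f,\qquad\si'=z_K^it^{e'}f'.
\]
Since $z_{K_1}(K)=0$, the first term of \eqref{rec} equals $Q_{Y,K_1}(K)\,b_{j+1,i}(f,f')$, by \eqref{Yz} and \eqref{block}. The part of $Y\bu\si'$ of $z$-degree $i-1$ is a multiple of $z_K^{i-1}t^{e'+1}f'$, so the second term contains the factor $z_{K_1}(K)=0$. Thus $b_{j+1,i}=0$ for $i\ge2$. Exchanging $V$ and $V'$ replaces $j$ by $d-1-j$ and shows that $b_{j,i}=0$ for $i\ge2$ as well.

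As $C_j\ne0$, the depth $d$ is even. After this exchange, if necessary, we may assume that $j=2e$ with $e\geq1$. Then $C_j$ has only the block $i=0$, and $C_{j+1}$ only the block $i=1$. For arbitrary $K,Y$ and $\si=z_K^2t^{e-1}f$, equation \eqref{rec} becomes
\[
2\kappa(Y,K)\,C_{j+1}(z_Kt^ef,\si')=0 .
\]
Hence $C_{j+1}=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conf}]
Let $d>0$, and suppose that $\mb c$ preserves solutions on Ricci-flat plane waves, so that Proposition \ref{scatter} applies. If $\max(k,k')<d$, then $d<k+k'$ by \eqref{hyp}, and $j=d-k'$ contradicts Lemma \ref{two}. So we may assume $k'\ge d$.

Then $C_0$ is invariant and non-zero. Hence $d=2r$, and $C_0$ vanishes on terms of positive $z$-degree. It is determined by the non-zero $\mf l$-equivariant map $a(f,f')=C_0(f,t^rf')$. For $0\le j\le r$, equations \eqref{rec} and \eqref{Yz} give
\begin{equation}\label{power}
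C_j(Y^j\bu f,\;z_K^jt^{r-j}f')=(-1)^jj!\,\kappa(Y,K)^j\,a(f,f').
\end{equation}

We show that $r\le k$. Choose a Cartan subalgebra in $\g^0$ and a Borel subalgebra containing it inside $\g^{-2}\oplus\g^{-1}\oplus\g^0$. A highest weight vector $f$ of $V$ lies in $V^0$. The simple roots occurring in $\g^{-1}$ are $\varepsilon_2-\varepsilon_3$ and, if $n=4$, also $\varepsilon_2+\varepsilon_3$. At one of them $V$ has Dynkin label $k$. The opposite root vector $Y\in\g^1$ satisfies $Y^{k+1}\bu f=0$. If $r>k$, then \eqref{power} gives $a(f,\cdot)=0$, and so $a=0$ by irreducibility of $V^0$. Thus $r\le k$.

If $r\ge2$, then $k\geq2$ and $j=1$ contradicts Lemma \ref{two}. So $d=2$ and $k\ge1$. Now $C_1$ is invariant, and \eqref{block} reads $C_1(\si,z_Kf')=b(K\bu\si,f')$ for $\si\in V^1$, with $b=b_{1,1}$. Put $\si=Y\bu f$ and compare with \eqref{power}. As the brackets $[K,Y]$ span $\g^0$, we get
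\[
b(X\bu f,f')=\delta(X)\,a(f,f')\qquad\text{for all }X\in\g^0.
\]
Taking $X=H$ shows $b\ne0$. Taking $X\in\mf l$ then shows $\mf l\bu V^0\ne V^0$. So $V^0$ is the trivial $\mf l$-module, which means $\la=k\theta$.

It follows that $a$ is an $\mf l$-isomorphism $V'^{\,0}\to W^0$, and so $\nu=\la'+(k-1)\theta$. By Schur's lemma $a$ is unique up to scale, and hence so is $C$. If $k=1$, then $C$ is therefore a multiple of the Lie derivative. If $k\ge2=d$, the same argument with $V$ and $V'$ exchanged gives $\la'=k'\theta$. The Schouten bracket of $Z^k$ and $HZ^{k'-1}$ is non-zero, so by uniqueness $C$ is a multiple of that bracket.
\end{proof}

\begin{rem}
The proof of Proposition \ref{scatter} evaluates $\mb c$ only in the two flat regions. So a coupling excluded by Theorem \ref{conf} cannot be repaired by adding curvature terms.
\end{rem}

\begin{rem}\label{range}
Since $\nu-\la'$ is a weight of $V^*$, we always have $d\le2(\la_1+\la_2)$. For any $V$, Theorem \ref{conf} thus decides all couplings with all $V'$ such that $k'\ge2(\la_1+\la_2)$. For almost Einstein scales and twistor spinors this only requires $k'\ge2$.

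The list in the theorem is not complete without a bound on $d$, and \eqref{hyp} cannot be relaxed to $d\le k+k'+1$. Indeed, the Clifford coupling of an almost Einstein scale with a twistor spinor has $d=1$ and $k=k'=0$, and it is unconditional by \cite[Proposition 3.5]{H}. We have not classified the unconditional couplings of positive depth outside \eqref{hyp}, or in definite signature. Proposition \ref{obstruction} and Theorem \ref{main} hold in those cases too.
\end{rem}

\end{document}
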